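# Subquadratic Algorithms for Distance Problems in Continuous Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a continuous graph, distances are taken between all points of all edges. We show that the diameter and the mean distance of a continuous planar graph with $n$ vertices and $F$ faces can be computed, with high probability, in $\tilde O(nF^{2/3})$ time, and hence in $\tilde O(n^{5/3})$ time. The previous bound was $O(nF\log n)$, and the existence of a subquadratic algorithm was open. We also show that computing the mean distance is at least as hard as counting the negative triangles of a weighted graph with $\Theta(\sqrt n)$ vertices.

## 1 Introduction

The diameter and the mean distance describe a network by its worst and its typical distance. In a road or river network the junctions are not the only relevant locations, so it is natural to take both quantities over all points of all edges. The resulting metric space is called a *continuous graph*. Both quantities can be obtained by inspecting every pair of edges [8, 10], but this takes quadratic time even for sparse graphs. We break this barrier for planar graphs. Throughout, $\tilde O$ hides factors polylogarithmic in $n$.

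**Related work.** For distances between the *vertices* of a weighted planar graph, Cabello [5] gave the first truly subquadratic algorithms for the diameter and the sum of distances, using Voronoi diagrams. Gawrychowski, Kaplan, Mozes, Sharir and Weimann [12] improved both to $\tilde O(n^{5/3})$. Zheng and Prigan [18] recently reached $\tilde O(n^{3/2})$ for the diameter. For the sum of distances we know of no improvement over [12].

The closest work is that of Cabello, Garijo, Kalb, Klute, Parada and Silveira [6]. They compute the continuous diameter and mean distance in near-linear time for bounded treewidth, and in $O(nF\log n)$ time for planar graphs with $F$ faces. Their main open question is whether subquadratic time is possible for all planar graphs.

**Contributions.** We answer this question affirmatively. As in [6], the points may be restricted to a subgraph, while distances are measured in the whole graph.

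**Theorem 1.** *Let $G$ be a connected planar graph with $n$ vertices, $F$ faces and nonnegative real edge-lengths. Let $H$ be a subgraph of $G$, and let $\mathcal H\subseteq\mathcal G$ be the corresponding continuous graphs. Then $\operatorname{diam}(\mathcal H,\mathcal G)$ and $\operatorname{mean}(\mathcal H,\mathcal G)$ can be computed in $\tilde O(nF^{2/3})\subseteq\tilde O(n^{5/3})$ time, with probability at least $1-1/n$.*

Randomness is used only to make shortest paths unique. Any smaller exponent for the mean distance would also improve the discrete bound of [12]: attach a pendant edge of unit length to each vertex, and let $H$ consist of these edges. For the diameter, we do not reach the discrete exponent $3/2$.

Our second result indicates that the near-linear bound for bounded treewidth does not extend to the mean distance of planar graphs.

**Theorem 2.** *Counting the negative triangles of an $N$-vertex graph with integer weights in $[-W,W]$ reduces, in $O(N^2)$ time, to eight computations of $\operatorname{mean}(\mathcal G,\mathcal G)$ in planar graphs with $O(N^2)$ vertices and integer edge-lengths $O(N^3W)$. The same holds for the discrete sum of distances.*

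By [17], an $O(n^{3/2-\varepsilon})$-time algorithm would thus solve all-pairs shortest paths with polynomially bounded integer weights in $\tilde O(N^{3-2\varepsilon/3})$ time. Truly subcubic algorithms for that problem were found recently [2, 16], but they save less than $0.01$ in the exponent.

The proof of Theorem 1 follows Cabello's scheme [5] of dividing the graph into pieces and building Voronoi diagrams. The new difficulty is that two edges interact through four shortest paths. For a source edge and a piece with $k$ portals, classifying the edges of the piece means overlaying two Voronoi diagrams. The overlay can have $\Theta(k^2)$ cells, as many as the piece has edges. We use two ideas to avoid this cost.

- Each pair of edges is assigned to one of its two members, by comparing four cycles formed by the four paths. An edge then needs only $\tilde O(k)$ cells of the overlay, and we find them without building the rest.
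- There are $k^4$ quadruples of portals, but a fixed target edge occurs with only $O(k^2)$ of them. This keeps the preprocessing as cheap as in [12].

**Organization of the paper.** Section 2 collects definitions and known tools. Section 3 divides the graph and describes the shortest paths from one vertex. Section 4 treats the two endpoints of an edge together. Sections 5 and 6 prove Theorems 1 and 2, and Section 7 lists open questions.

## 2 Preliminaries

### 2.1 Continuous graphs

The continuous graph $\mathcal G$ arises from $G$ by regarding each edge $e$ as a segment of length $\ell(e)$. We write $d$ for its shortest-path metric, and define

$$\operatorname{diam}(\mathcal H,\mathcal G)=\max_{p,q\in\mathcal H}d(p,q),\qquad \operatorname{sumdist}(\mathcal H,\mathcal G)=\iint_{p,q\in\mathcal H}d(p,q)\,dp\,dq .$$

The mean distance is $\operatorname{sumdist}(\mathcal H,\mathcal G)/\ell(\mathcal H)^2$. We work in the real RAM and use two results of [6].

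**Lemma 3** ([6, Sections 3.1 and 4.1]). *Let $a=a_0a_1$ and $b=b_0b_1$ be distinct edges. Put $x_{\alpha\beta}=d(a_\alpha,b_\beta)$ and $L=x_{01}+x_{10}-x_{00}-x_{11}$. Then*

$$\max_{p\in a,\,q\in b}d(p,q)=\tfrac12\bigl(\ell(a)+\ell(b)+\min\{x_{00}+x_{11},\,x_{01}+x_{10}\}\bigr).$$

*Moreover, there are fixed polynomials $\varrho_+,\varrho_-$ of degree at most three in $\ell(a)$, $\ell(b)$ and the $x_{\alpha\beta}$ such that $\iint_{p\in a,q\in b}d(p,q)\,dp\,dq$ equals $\varrho_+$ if $L\ge0$, and $\varrho_-$ otherwise.*

**Theorem 4** ([6, Theorem 1]). *If $G$ has constant treewidth, then $\operatorname{diam}(\mathcal H,\mathcal G)$ and $\operatorname{sumdist}(\mathcal H,\mathcal G)$ can be computed in $\tilde O(n)$ time.*

We may therefore assume $F\ge3$. We fix an embedding. Adding pendant edges of length zero, we ensure that $H$ has no isolated vertex. Splitting vertices with edges of length zero, we ensure that $G$ has maximum degree three. This keeps $F$ unchanged and the size $O(n)$.

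Next we add to each edge-length an infinitesimal times a random integer from $\{1,\dots,n^c\}$, for a large constant $c$. By the isolation lemma [14], with probability at least $1-1/n$ shortest paths are unique in $G$ and in all the auxiliary graphs below. We assume this from now on. The perturbation only serves to select shortest paths, and the final values are computed with the original lengths.

Let $\pi(v,t)$ be the shortest path from $v$ to $t$, and let $T(v)$ be the shortest-path tree of $v$.

### 2.2 Tours

A *dart* is an oriented edge. A *corner* is the angle between two consecutive darts at a vertex, and it lies in one face.

Consider a rooted spanning tree of a plane graph, with a chosen first dart at the root. Its *tour* lists all darts and corners of the graph in depth-first order. At each vertex we list the outgoing darts and the corners clockwise, starting after the dart to the parent, or with the chosen dart at the root. Each dart to a child is followed by the list of that child.

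The *ray* of a dart is the tree path to its tail, followed by the dart itself. Two darts are ordered by the rotation at the vertex where their rays diverge. If one ray is a prefix of the other, it comes first.

For a non-tree edge $b$, let $[b]$ be the closed interval of the tour between the two darts of $b$. Let $\Lambda(b)$ be the set of faces with a corner in $[b]$. We use the following standard consequences of tree–cotree duality. The set $\Lambda(b)$ is the side of the fundamental cycle of $b$ that avoids the corner where the tour starts. It is also the subtree below $b$ in the dual spanning tree. Any two intervals are nested or disjoint, and the corresponding sets $\Lambda$ are related in the same way.

### 2.3 Voronoi diagrams

Given sites with additive weights, the *cell* of a site consists of the vertices for which it minimizes weight plus distance.

**Theorem 5** (Boneh, Golan, Mozes, Prigan and Weimann [4]; point location from [13]). *Let $X$ be an undirected plane graph with unique shortest paths, and let the sites be the $k$ vertices of one face. After $\tilde O(|X|)$ preprocessing time, given weights for which each site lies in its own cell, a representation of the Voronoi diagram can be computed in $\tilde O(k)$ time. It provides $O(k)$ pairs of sites that include all pairs of adjacent cells, and it reports the cell of any vertex in $\tilde O(1)$ time.*

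### 2.4 Orthogonal range searching

A range tree [3] on $m$ points in constant dimension is built in $\tilde O(m)$ time and has *canonical subsets* of total size $\tilde O(m)$. In $\tilde O(1)$ time it expresses the points of a query box as a disjoint union of $\tilde O(1)$ canonical subsets. In particular, it finds a point of the box that is extreme in a given coordinate. Its use for distances across a separator goes back to [7].

## 3 Pieces and portals

### 3.1 Dividing the graph

Fix a parameter $1\le r\le F$.

**Lemma 6.** *In $\tilde O(n)$ time we can partition $V(G)$ into* clusters*, and group the clusters into* pieces*, such that:*

1. *each cluster induces a tree and is left by at most three edges;*
2. *each piece induces a connected subgraph, consists of $O(r)$ clusters, and is left by $O(\sqrt r)$ edges;*
3. *the number $K$ of edges joining different pieces is $O(F/\sqrt r)$.*

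*Proof.* Repeatedly delete vertices of degree one. What remains has $O(F)$ vertices of degree three, and each becomes a cluster. Each maximal path of vertices of degree two, together with the deleted trees attached to it, also becomes a cluster.

Contracting the clusters gives a planar multigraph with $O(F)$ vertices and maximum degree three. Compute an $r$-division of it [9]. It has $O(F/r)$ regions, each with $O(r)$ vertices and $O(\sqrt r)$ boundary vertices. The pieces are the individual boundary vertices and the components left after deleting them. ∎

Let $P$ be a piece and let $\bar D$ be the vertex set of a component of $G-P$. We call $D=V(G)\setminus\bar D$ a *disk of $P$*. Both $G[D]$ and $G[\bar D]$ are connected, so the edges between them form a simple cycle in the dual. These edges are the *portals* of $D$, numbered $1,\dots,k$ in cyclic order. The faces on the dual cycle are the *marks* of $D$. A simple cycle of $G$ that contains a portal has a mark on each side.

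Each edge leaving $P$ is a portal of exactly one disk of $P$. Hence the values of $k$ sum to $O(\sqrt r)$ over the disks of one piece, and to $2K$ over all disks.

For distinct pieces $P$ and $Q$, let $D(P,Q)$ be the disk of $P$ that avoids $Q$. The disks $D(P,Q)$ and $D(Q,P)$ are disjoint. Indeed, a path from any vertex to $P\cup Q$ reaches one of the two pieces first, and the vertex then lies outside the disk of the other.

### 3.2 Shortest paths across the portals

Fix a disk $D$. Let $X$ be $G[D]$ with each portal $i$ attached as a pendant edge that ends at a new vertex $s_i$. The *sites* $s_1,\dots,s_k$ lie on the outer face of $X$ in this order. Let $T_i$ be the shortest-path tree of $s_i$ in $X$, and let $d_i(t)$ be the distance from $s_i$ to $t$ in $X$. Let $w_i(v)$ be the distance in $G$ from $v$ to the endpoint of portal $i$ in $\bar D$.

For $v\in\bar D$ and $t\in D$ we have

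$$d(v,t)=\min_i\,\bigl(w_i(v)+d_i(t)\bigr).$$

The unique minimizer is the last portal on $\pi(v,t)$, which we denote by $\sigma(v,t)$. Thus $\sigma(v,t)$ is the cell of $t$ in the Voronoi diagram of $X$ with weights $w_i(v)$. Ties can occur only at a site, and we resolve them in favor of that site. Joining consecutive sites by very long edges lets us apply Theorem 5.

For each portal of each disk, we store $T_i$ and the shortest-path tree in $G$ of the outer endpoint of the portal, both with level-ancestor structures. For each vertex $v$ and each disk avoiding $v$, we store the Voronoi diagram. All this takes $\tilde O(nK)$ time.

**Lemma 7.** *After $\tilde O(nK+nr)$ preprocessing time, we can report in $\tilde O(1)$ time the length, the number of edges, or the $h$-th vertex of any path $\pi(v,t)$. We can also compare two darts in a tour of $T(v)$ in $\tilde O(1)$ time.*

*Proof.* If $v$ and $t$ lie in different pieces, point location gives $\sigma(v,t)$, and $\pi(v,t)$ is a concatenation of two stored tree paths.

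For targets in the piece $Q$ of $v$, we run Dijkstra's algorithm once from $v$ on a graph of size $O(r)$. Its nodes are $v$ and the endpoints of the edges that leave clusters of $Q$. Its arcs are these edges, the tree paths between nodes in a common cluster of $Q$, and the stored paths from $v$ to the nodes outside $Q$. Then $\pi(v,t)$ is a root path of the resulting tree, followed by a tree path from one of at most four nodes in the cluster of $t$. The queries reduce to weighted ancestor queries.

To compare two darts, we find by binary search the vertex where their rays diverge. ∎

### 3.3 Wedges and strands

Let $D$ be a disk of $P$. For every pair of portals $i,j$, we store the darts of $G[P]$ in a range tree. The coordinates of a dart are its position in the tour of $T_i$ and the values of $d_i-d_j$ at its tail and its head. Over all disks this takes $\tilde O(nr)$ time.

A *competitor* of $i$ is a pair $c=(j,\delta)$ with $j\neq i$ and $\delta\in\mathbb R$. It *beats* a vertex $t\in D$ if $d_j(t)+\delta<d_i(t)$. By the triangle inequality, it then beats every descendant of $t$ in $T_i$.

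Describing a cell by intervals of a tour is an idea from [12], also used in [18]. We need a version for arbitrary sets of competitors.

**Lemma 8.** *Given $m\ge1$ competitors of $i$, in $\tilde O(m)$ time we can partition the tour of $T_i$ into intervals, each assigned to a different competitor, with the following property. Let $(t,t')$ be a dart of $G[P]$ in the interval of $c$.*

- *If some competitor beats $t$, then $c$ does.*
- *If none beats $t$ but some beats $t'$, then $c$ beats $t'$ and minimizes $d_j(t')+\delta$ among the competitors.*

*Proof.* Among competitors with the same $j$, keep the one with the smallest $\delta$. Order the rest cyclically by $j$, starting after $i$.

For $c=(j,\delta)$ and a dart $e$, let $u$ be the first vertex on the ray of $e$ that $c$ beats, and let $h$ be its position on the ray. Define the key $\kappa_c(e)=(h,\,d_j(u)+\delta,\,j)$, ordered lexicographically. If there is no such vertex, the key is $\infty$. A key is computed by binary search on the ray. It suffices to assign to each dart a competitor of minimum key.

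Let $c=(j,\delta)$ precede $c'=(j',\delta')$. We claim that, for a suitable direction of the numbering of the portals, every dart with $\kappa_c<\kappa_{c'}$ precedes every dart with $\kappa_{c'}<\kappa_c$.

To see this, partition $D$ into the cells of $i,j,j'$ with weights $0,\delta,\delta'$, breaking ties in favor of $i$ and then by index. Each cell is connected to its own site. The ray of a dart of the first kind stays in cell $i$ until it enters cell $j$, and from there we continue inside cell $j$ to $s_j$. A dart of the second kind similarly gives a path from $s_i$ to $s_{j'}$. These two paths share a prefix and are disjoint afterwards. Since the three sites lie on the outer face, their cyclic order determines the rotation at the vertex where the paths diverge. This proves the claim.

The darts of $G[P]$ with finite $\kappa_c$ form a union of two boxes in the range tree of $(i,j)$. By the claim, those with $\kappa_c<\kappa_{c'}$ form a prefix of this set, and we find its end by binary search. This gives a *switch position*: on the darts of $G[P]$, we have $\kappa_c\le\kappa_{c'}$ up to it and $\kappa_{c'}\le\kappa_c$ after it.

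Now insert the competitors in order, keeping the current intervals on a stack. To insert $c'$, compute its switch position with the competitor on top. If it precedes the top interval, give that interval to $c'$, pop it and repeat. Otherwise give to $c'$ the part of the top interval after the switch position, and stop. This keeps a competitor of minimum key at every dart and uses $O(m)$ switch positions. ∎

For $v\in\bar D$, the *competitors of $i$ for $v$* are the pairs $(j,w_j(v)-w_i(v))$, where Theorem 5 lists $j$ as a neighbor of $i$. We have $\sigma(v,t)=i$ if and only if none of them beats $t$. Indeed, if $\sigma(v,t)\neq i$, then the path to $t$ in $T_i$ first leaves cell $i$ into an adjacent cell.

Apply Lemma 8 to these competitors, and call the interval assigned to $j$ the *wedge* $(i,j)$ of $v$. For a dart $(t,t')$ of $G[P]$ in this wedge:

> $(\ast)$ $\sigma(v,t)=i$ if and only if $j$ does not beat $t$. In that case, $\sigma(v,t')=j$ if $j$ beats $t'$, and $\sigma(v,t')=i$ otherwise.

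For $i\ne j$, the *strand* $\{i,j\}$ of $v$ is the set of edges of $G[P]$ with one endpoint in cell $i$ and the other in cell $j$, if this set is nonempty. By $(\ast)$, its darts with tail in cell $i$ form a box. So the $O(k)$ wedges and strands of $v$, and the first and last such dart of each strand, are found in $\tilde O(k)$ time.

No edge of a strand belongs to $T(v)$. Its fundamental cycle contains a portal, because the paths to its endpoints have different last portals.

**Lemma 9.** *Fix a tour of $T(v)$.*

1. *The intervals of the edges of a strand $S=\{i,j\}$ are nested. The innermost edge $S^-$ and the outermost edge $S^+$ are, in some order, those of the first and the last dart of $S$ with tail in cell $i$ in the tour of $T_i$.*
2. *For distinct strands $S_1$ and $S_2$, either $[S_1^+]$ and $[S_2^+]$ are disjoint, or $[S_1^+]\subset[S_2^-]$, or $[S_2^+]\subset[S_1^-]$.*

*Proof.* Each cell, restricted to $D$, induces a subtree of $T(v)$. So for distinct $b,b'\in S$, the symmetric difference of their fundamental cycles is a simple cycle $C$ in $G[D]$ with all vertices in cells $i$ and $j$.

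Let $U$ be the side of $C$ that avoids the connected set $\bar D$. It contains neither a mark nor the starting corner, so $U=\Lambda(b)\,\triangle\,\Lambda(b')$. Since $\Lambda(b)$ contains a mark, $\Lambda(b)$ and $\Lambda(b')$ are not disjoint. Hence they are nested.

For one of the two cells, the full subtree of $T(v)$ below its top vertex avoids the other cell. This subtree occupies an interval of the tour that contains exactly one dart of each edge of $S$. As the intervals $[b]$ are nested, these darts are all left ends or all right ends. Finally, darts with tail in cell $i$ have the same relative order in the tours of $T(v)$ and $T_i$. This proves (1).

Every other cell is connected to $\bar D$ without meeting $C$. So no edge of another strand borders a face of $\Lambda(S^+)\setminus\Lambda(S^-)$. If $[S_1^+]\subset[S_2^+]$ but $[S_1^+]\not\subset[S_2^-]$, then $S_1^+$ would border such a face for $S=S_2$. This proves (2). ∎

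## 4 Pairs of edges across the portals

In this section $a=(a_0,a_1)$ is a dart inside a piece $Q$, and $P\neq Q$ is another piece. We put $D=D(P,Q)$ and $D'=D(Q,P)$, and let $k$ be the number of portals of $D$. The *type* of a dart $b=(b_0,b_1)$ of $G[P]$ is

$$(\sigma_{00},\sigma_{01},\sigma_{10},\sigma_{11}),\qquad \sigma_{\alpha\beta}=\sigma(a_\alpha,b_\beta).$$

### 4.1 The responsible edge

Let $Z$ be the multiset union of the marks of $D$ and of $D'$. For a vertex $v$ and an edge $e=tt'$, let $W(v,e)$ be the closed walk formed by $\pi(v,t)$, $e$ and $\pi(t',v)$. After canceling the edges traversed twice, it is empty or a simple cycle. Its *size* $\|W(v,e)\|$ is $0$ in the first case. In the second case, it is the number of marks of $Z$ on the side that has fewer.

We say that $a$ is *responsible* for the pair $\{a,b\}$ if

$$\min_\beta\|W(b_\beta,a)\|\ \le\ \min_\alpha\|W(a_\alpha,b)\|,$$

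where equality is allowed only when $Q$ precedes $P$ in a fixed order of the pieces. Exactly one edge of each pair is responsible.

**Lemma 10.** *After $\tilde O(nK)$ preprocessing time, the four sizes of a pair can be computed in $\tilde O(1)$ time. For fixed $a$ and $P$, they depend only on the type of $b$. If $\sigma_{\alpha0}=\sigma_{\alpha1}$, then $\|W(a_\alpha,b)\|=0$.*

*Proof.* We count enclosed faces by signed labels, as in [15]. Fix a rooted spanning tree of the dual. For a dart $e$, let $\phi_D(e)$ be the number of marks of $D$ whose path from the root crosses $e$ from left to right, minus the number whose path crosses it from right to left. Put $\phi=\phi_D+\phi_{D'}$ and extend it additively to walks.

For a simple cycle, $|\phi|$ is the number of marks of $Z$ on the side avoiding the root. So $\|W\|$ is the distance from $\phi(W)$ to the nearest multiple of $|Z|$.

We store prefix sums of $\phi_D$ in the two trees of each portal of $D$. Point location then gives $\phi_D(\pi(a_\alpha,b_\beta))$. We get $\phi_{D'}$ symmetrically, using the diagram of $b_\beta$ in $D'$.

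Every mark of $Z$ is incident to the connected set $\bar D$. Hence a cycle in $G[D]$ has all marks on one side, and $\phi$ vanishes modulo $|Z|$ on closed walks in $G[D]$. Replacing $b$ by a dart of the same type changes each of the four walks by such a closed walk. If $\sigma_{\alpha0}=\sigma_{\alpha1}$, then $W(a_\alpha,b)$ itself reduces to one. ∎

An edge $b$ of $G[P]$ is *hard* if $a$ is responsible for $\{a,b\}$, $\sigma_{00}\ne\sigma_{10}$ and $\sigma_{01}\ne\sigma_{11}$. The rest of this section shows that hard edges have only $\tilde O(k)$ types.

### 4.2 Levels

We call the tree, tour, wedges and strands of $a_0$ *red*, and those of $a_1$ *blue*. The red tour starts with the dart $(a_0,a_1)$, and the blue tour with $(a_1,a_0)$.

For a vertex $t$, let $m(t)$ be the first common vertex of $\pi(a_0,t)$ and $\pi(a_1,t)$. The two paths coincide from there on. The *level* of $t$ is the pair

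$$\lambda(t)=\bigl(d(a_0,t)-d(a_1,t),\ m(t)\bigr),$$

ordered lexicographically for an arbitrary order of the vertices. It is computed in $\tilde O(1)$ time by Lemma 7, and $\lambda(m(t))=\lambda(t)$. For an edge $b$, let $\lambda^-(b)\le\lambda^+(b)$ be the levels of its endpoints.

**Lemma 11.**

1. *From parent to child, levels do not decrease in the red tree and do not increase in the blue tree.*
2. *If $b$ is not in the red tree, then both endpoints of each dart in its red interval have level at most $\lambda^+(b)$. If $b$ is not in the blue tree, then both endpoints of each dart in its blue interval have level at least $\lambda^-(b)$.*
3. *A hard edge $b$ lies on a red strand and on a blue strand. It satisfies $m(b_0),m(b_1)\in D$ and $\lambda^-(b)<\lambda^+(b)$.*

*Proof.* (1) Let $t$ be the red parent of $t'$. By the triangle inequality, the first coordinate does not decrease. If it stays equal, then $t$ is also the blue parent of $t'$, and $m(t')=m(t)$. The blue case is symmetric.

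(2) By (1), the red fundamental cycle of $b$ has levels at most $\lambda^+(b)$. The vertex $a_1$ is incident to the face where the red tour starts. So the blue path to any vertex on the side $\Lambda(b)$ meets the cycle, and (1) bounds the level of that vertex. The blue case is symmetric.

(3) Since $\sigma_{0\beta}\ne\sigma_{1\beta}$, there is no portal on the common path from $m(b_\beta)$ to $b_\beta$, and so $m(b_\beta)\in D$. The cycle of $W(b_\beta,a)$ passes through $m(b_\beta)$ and $a$. It therefore contains a portal and has positive size.

As $a$ is responsible, both walks $W(a_\alpha,b)$ have positive size too. By Lemma 10, $\sigma_{\alpha0}\ne\sigma_{\alpha1}$ for both $\alpha$, so $b$ lies on strands of both colors.

If $\lambda(b_0)=\lambda(b_1)$, then $m(b_0)=m(b_1)$. Both $\sigma_{00}$ and $\sigma_{01}$ would then be the last portal on the red path to this vertex, a contradiction. ∎

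The *life* of a red strand $S$ is the interval of levels $[\lambda^+(S^-),\lambda^+(S^+)]$. The life of a blue strand is $[\lambda^-(S^+),\lambda^-(S^-)]$. By Lemma 11(2), each edge of $S$ has an endpoint whose level lies in the life of $S$.

For a strand $S$ of $a_\alpha$, the size $\|W(a_\alpha,b)\|$ is positive, and by the proof of Lemma 10 it is the same for all $b\in S$. We denote it by $\|S\|$, and call $\lfloor\log_2\|S\|\rfloor$ the *rank* of $S$.

A *threshold* is a position just below or just above a level. A *range* is the set of levels between two thresholds, which may be $\pm\infty$. A strand *spans* a range if its life starts below the range and ends above it.

Two strands of the same color that span the same range have disjoint intervals $[S^+]$. Otherwise, by Lemmas 9(2) and 11(2), their lives would share at most an endpoint. Thus the spanning strands of one color are ordered by the tour.

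**Lemma 12.** *Suppose that five strands of the same color and rank span a range, and let $S$ be the middle one in the tour. Then $S$ contains no hard edge with both levels in the range.*

*Proof.* By symmetry, assume the strands are red. Let $h$ be their rank. Suppose that $b\in S$ is such an edge, and let $t$ be either endpoint of $b$. The cycle $C$ of $W(t,a)$ consists of $a$, $\pi(a_0,m(t))$ and $\pi(a_1,m(t))$.

Let $S_1$ be one of the other four strands, and take a corner in $[S_1^-]$. By Lemma 11, every vertex on the red path to this corner has level at most $\lambda^+(S_1^-)$, which is less than $\lambda(t)$. Every vertex of $\pi(a_1,m(t))$ has level at least $\lambda(t)$. So the red path to the corner branches off $\pi(a_0,m(t))$ before $m(t)$ and never meets $C$ again.

The path branches off to one side of $C$ if the corner precedes the subtree of $m(t)$ in the red tour, and to the other side if it follows it. That subtree contains the dart of $b$ with tail $t$, which lies in $[S^+]$. Hence all faces of $\Lambda(S_1^-)$ lie on one fixed side of $C$ if $S_1$ precedes $S$, and on the other side if $S_1$ follows $S$.

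The four sets $\Lambda(S_1^-)$ are disjoint, and each contains at least $2^h$ marks. Each side of $C$ therefore has at least $2^{h+1}>\|S\|$ marks. This holds for both endpoints $t$ of $b$, so $a$ is not responsible for $\{a,b\}$, a contradiction. ∎

### 4.3 Finding the pairs of strands

An edge *crosses* a threshold if one endpoint has level below it and the other has level above it.

**Lemma 13.** *Given a threshold and a list of $m$ red and blue strands, in $\tilde O(m)$ time we can report $O(m)$ red–blue pairs that include every pair with a common edge crossing the threshold.*

*Proof.* Call a vertex *low* or *high* according to its side of the threshold. We may assume that both kinds occur. By Lemma 11(1), the low vertices form a subtree of the red tree containing $a_0$, and the high vertices form a subtree of the blue tree containing $a_1$.

Contracting these two subtrees turns the crossing edges into parallel edges, one of which is $a$. So the order of the high-to-low darts in the blue tour is the reverse of the order of the low-to-high darts in the red tour, provided we move $a$ to the end of the red tour.

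The darts of a strand $S$ lie in two intervals of its own tour, obtained from $[S^+]$ by deleting the interior of $[S^-]$. By Lemma 9(2), these intervals are pairwise disjoint over the strands of one color. We keep the red intervals as they are, and translate the blue ones into the red tour.

First, discard each blue strand $S$ for which both endpoints of $S^+$ are high. By Lemma 11(2), it has no crossing edge. If $S$ remains and both endpoints of $S^-$ are high, replace its two intervals by $[S^+]$. The blue intervals are still disjoint, because all strands inside $[S^-]$ have been discarded.

Now each end $e$ of a blue interval has a low vertex on its blue ray. Let $\operatorname{ex}(e)$ be the first dart on this ray with a low head, found by binary search. All darts after $\operatorname{ex}(e)$ and up to $e$ have low tails. So $\operatorname{ex}(e)$ is the last high-to-low dart that does not come after $e$.

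Replace each blue interval $[e,e']$ by $[\operatorname{ex}(e),\operatorname{ex}(e')]$. No high-to-low dart is lost, and the new intervals overlap only at their ends. Reversing their end darts turns them into intervals of the red tour, again overlapping only at their ends.

A common crossing edge gives an intersection between a red interval and a translated blue interval. There are $O(m)$ intersecting pairs, and we find them by sorting, using Lemma 7. ∎

**Lemma 14.** *In $\tilde O(k)$ time we can report $\tilde O(k)$ red–blue pairs of strands that include the pair of every hard edge.*

*Proof.* Compute the $O(k)$ strands with their lives and ranks. Place thresholds just below and just above each endpoint of a life, and build a balanced binary search tree on them. Each internal node has a threshold, and each node has a range. The range of a leaf either consists of a single endpoint of a life or contains no such endpoint.

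We pass a list of strands down this tree. A node takes from its parent the strands whose lives meet its range. Among those spanning the range, it keeps only the first two and the last two of each color and rank.

If a range contains $m$ endpoints of lives, counted with multiplicity, its list has $O(m+\log n)$ strands. Ranges at the same depth are disjoint, so the lists have total size $O(k\log n)$.

At each internal node we apply Lemma 13 to its threshold and its list. At each leaf whose range contains no endpoint, we report all $O(\log^2n)$ red–blue pairs of its list.

Let $b$ be hard, and take the deepest node whose range contains both levels of $b$. The lives of the two strands of $b$ meet the range of this node and of all its ancestors. By Lemma 12, neither strand is dropped on the way down. If the node is internal, $b$ crosses its threshold. If it is a leaf, then its range contains no endpoint, since $\lambda^-(b)<\lambda^+(b)$. In both cases the pair is reported. ∎

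## 5 Diameter and mean distance

### 5.1 Grouping the pairs into blocks

Let $D$ be a disk of $P$ with $k$ portals. For $t\in P$, let $\Gamma(t)$ consist of all pairs $(i,i)$, together with all pairs $(\sigma(a_0,t),\sigma(a_1,t))$ where $(a_0,a_1)$ is a dart inside a piece contained in $\bar D$.

**Lemma 15.** *We have $|\Gamma(t)|=O(k)$. These sets can be computed for all disks and vertices in $\tilde O(nK)$ time.*

*Proof.* Note that $\sigma(v,t)$ is the first portal of $D$ on $\pi(t,v)$. The vertices $v$ with a given first portal form a subtree of $T(t)$. Contracting these disjoint subtrees shows that the pairs with distinct entries are edges of a planar graph on at most $k$ vertices. This gives the bound.

Let $(a_0,a_1)$ lie inside a piece $Q\subseteq\bar D$. On $\pi(t,a_\alpha)$, the first portal of $D$ comes no later than the last portal of $D(Q,P)$, so the latter determines the former. Hence a pair with distinct entries arises only from an edge on a strand of $t$ in $D(Q,P)$, and one edge of each strand suffices. There are $O(K)$ such strands for each $t$. ∎

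For portals $i,j,i',j'$ of $D$, let the *candidate list* $\mathcal C(i,j,i',j')$ contain the darts $(b_0,b_1)$ of $H$ inside $P$ that satisfy at least one of the following conditions:

- $(i,i')\in\Gamma(b_0)$ and $(j,j')\in\Gamma(b_1)$;
- $i=i'$, and $\Gamma(b_1)$ contains $(j,i)$ or $(i,j')$.

Each dart belongs to $O(k^2)$ lists, which we enumerate directly from the sets $\Gamma$. Over all disks, the lists have total size $O(nr)$. Note that $\mathcal C(i,j,i,j)$ contains every dart of $H$ inside $P$.

We store each nonempty list in a range tree with seven coordinates. These are the positions of the dart in the tours of $T_i$ and $T_{i'}$, the values of $d_i-d_j$ and $d_{i'}-d_{j'}$ at both endpoints, and a bit telling whether the dart agrees with a fixed orientation of $G$.

A *block* consists of a disk $D$ of a piece $P$, a set $A$ of darts outside $D$, a set $B$ of darts inside $P$, and a type shared by all pairs in $A\times B$. Its *size* is $|A|+|B|$.

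**Lemma 16.** *In $\tilde O(nK+nr)$ time we can compute blocks of total size $\tilde O(nK+nr)$ that contain each unordered pair of edges of $H$ lying inside two different pieces exactly once, and contain no other pairs.*

*Proof.* Fix an edge $a$ of $H$ inside a piece $Q$, with its fixed orientation, and a piece $P\ne Q$. We produce $\tilde O(k)$ boxes in the candidate lists of $D(P,Q)$, each containing darts of a single type. There are three cases.

1. *All four portals are equal.* For each $i$, apply Lemma 8 to the competitors of $i$ for $a_0$ and for $a_1$ together. In the interval of $(j,\delta)$, the darts of type $(i,i,i,i)$ are those with neither endpoint beaten by $(j,\delta)$. They form a box in $\mathcal C(i,j,i,j)$, which we restrict to the fixed orientation. If $k=1$, all darts have this type, and we take $\mathcal C(1,1,1,1)$ with the same restriction.

2. *For some orientation of $b$ we have $\sigma_{00}=\sigma_{10}=i$, but the four portals are not all equal.* Overlay the red and the blue wedges in the tour of $T_i$. Over all $i$ this gives $O(k)$ intervals. Consider one that lies in the red wedge $(i,j)$ and the blue wedge $(i,j')$. By $(\ast)$, its relevant darts have type $(i,j,i,i)$, $(i,i,i,j')$ or $(i,j,i,j')$, and each of these types gives a box in $\mathcal C(i,j,i,j')$. An edge can appear with both orientations only for a type $(i,j,i,j)$, and we keep such a box only if $i<j$.

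3. *Both $\sigma_{00}\ne\sigma_{10}$ and $\sigma_{01}\ne\sigma_{11}$.* We need only the hard edges. Each pair of strands from Lemma 14 gives at most two types $(i,j,i',j')$ with $i<j$, $i\neq i'$ and $j\neq j'$. We remove duplicates. By $(\ast)$, the darts of such a type form a box in $\mathcal C(i,j,i',j')$.

In each case, the definition of $\Gamma$ ensures that the list contains all darts of $H$ of the type in question. So every edge $b$ of $H$ inside $P$ occurs at most once, and it does occur if $a$ is responsible for $\{a,b\}$.

For each nonempty box, we test on one of its darts whether $a$ is responsible, and discard the box if it is not. By Lemma 10, the answer is the same for the whole box. Over all $a$ and $P$, the work is $\tilde O(nK)$.

Finally, decompose the remaining boxes into canonical subsets. For each canonical subset $B$ and each of the at most four types used with its list, let $A$ be the set of darts $a$ that selected $B$ with this type. The sets $A$ have total size $\tilde O(nK)$, and the sets $B$ have total size $\tilde O(nr)$. Each pair occurs once, because it has exactly one responsible edge. ∎

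### 5.2 Global diameter and mean

*Proof of Theorem 1.* We compute the maximum and the integral of $d$ over three kinds of pairs of edges of $H$.

*Pairs inside different pieces.* Consider a block from Lemma 16. Since its type is fixed,

$$d(a_\alpha,b_\beta)=w_{\sigma_{\alpha\beta}}(a_\alpha)+d_{\sigma_{\alpha\beta}}(b_\beta)$$

is a term depending on $a$ plus a term depending on $b$. We evaluate these terms with the original lengths. The quantity of Lemma 3 then splits as $L=L_1(a)+L_2(b)$.

Sort $B$ by $L_2$. For each $a$, we have $L<0$ on a prefix of $B$ and $L\ge0$ on the remaining suffix. On each part, the maximum in Lemma 3 is again a term in $a$ plus a term in $b$, so prefix and suffix maxima give its largest value. The integral is a cubic polynomial in $\ell(b)$ and the four numbers $d_{\sigma_{\alpha\beta}}(b_\beta)$, with coefficients depending on $a$. Prefix sums of the $O(1)$ monomials give its total. Thus a block takes $\tilde O(|A|+|B|)$ time.

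*Pairs inside one piece.* Assign each edge inside a piece to a cluster containing one of its endpoints. For two clusters of the same piece, possibly equal, take the edges assigned to them. Add a clique on the at most twelve endpoints of the edges leaving these clusters, with lengths given by Lemma 7. This graph has constant treewidth and preserves the distances between points of the assigned edges.

Theorem 4 gives the maximum. It also gives the integral over $E_1\times E_2$, for disjoint edge sets $E_1$ and $E_2$, as half of

$$\operatorname{sumdist}(E_1\cup E_2)-\operatorname{sumdist}(E_1)-\operatorname{sumdist}(E_2).$$

Each cluster is paired with $O(r)$ clusters, so the total time is $\tilde O(nr)$.

*Pairs with an edge that joins two pieces.* There are $O(nK)$ such pairs, including those of an edge with itself. Each is an instance of constant size once Lemma 7 has given the distances between its endpoints.

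Combining the three kinds, and counting each pair of distinct edges twice in the integral, gives $\operatorname{diam}(\mathcal H,\mathcal G)$ and $\operatorname{sumdist}(\mathcal H,\mathcal G)$. The running time is

$$\tilde O(nK+nr)=\tilde O\bigl(nF/\sqrt r+nr\bigr),$$

which is $\tilde O(nF^{2/3})$ for $r=\lceil F^{2/3}\rceil$. ∎

## 6 A lower bound for the mean distance

Encoding a matrix in the distances of a grid is an idea of Gavoille, Peleg, Pérennes and Raz [11], which Abboud and Dahlgaard [1] used for dynamic problems. Here we use two grids whose large terms cancel.

*Proof of Theorem 2.* It suffices to count the triples $(i,j,c)$ with $X_{ij}+Y_{ic}+Z_{jc}<0$, for given $N\times N$ integer matrices with entries in $[-W,W]$ and $W\geq1$. Missing edges can be given a large positive weight, which changes $W$ by a constant factor. Put

$$K_1=40N^2W,\qquad K_2=9W,\qquad K_3=100N^3W,\qquad M=3W+2.$$

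Let $R(X)$ be the grid on $\{0,\dots,N\}^2$ with the following lengths, where $X_{p0}=X_{0q}=0$. The edge from $(p-1,q)$ to $(p,q)$ has length $K_1$. The edge from $(p,q-1)$ to $(p,q)$ has length $K_1-pK_2+2(X_{pq}-X_{p,q-1})$.

All lengths are within $13NW$ of $K_1$, so a shortest path from $(i,0)$ to $(0,j)$ has exactly $i+j$ edges. Each step in the second coordinate is then cheapest in row $i$, because $K_2>8W$. The distance is therefore $\beta_{ij}+2X_{ij}$, where $\beta_{ij}=(i+j)K_1-ijK_2$.

Take $R(X)$ and a mirror image of $R(0)$. For $1\le i,j\le N$, join each of $(i,0)$ and $(0,j)$ to its mirror image by a path of length $2K_3$. The graph is planar, since these vertices lie on the outer faces of the grids.

Fix $\eta\in\{0,1\}$. For $1\le c,c'\le N$, place two families of vertices:

- $u_{ic}$ on the path of $(i,0)$, at distance $K_3+cM+Y_{ic}+\eta$ from $R(X)$;
- $v_{jc'}$ on the path of $(0,j)$, at distance $K_3-c'M+Z_{jc'}$ from $R(X)$.

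By the choice of $K_3$, a shortest path from $u_{ic}$ to $v_{jc'}$ uses only one of the grids. Taking the better of the two gives

$$d(u_{ic},v_{jc'})=2K_3+\beta_{ij}+X_{ij}-|z+\eta|,\qquad z=X_{ij}+Y_{ic}+Z_{jc'}+(c-c')M .$$

Let $\Sigma_\eta$ be the sum of these $N^4$ distances. For an integer $z$, the difference $|z+1|-|z|$ is $-1$ if $z<0$ and $1$ otherwise. Moreover, $z<0$ whenever $c<c'$, and $z>0$ whenever $c>c'$. If $\Delta$ is the number of triples we seek, then

$$\Sigma_0-\Sigma_1=N^4-2\left(N^2\binom N2+\Delta\right).$$

It remains to obtain $\Sigma_\eta$. Attach pendant edges of unit length to all the vertices $u_{ic}$, to all the vertices $v_{jc'}$, to both families, or to neither. Let $S_u,S_v,S_{uv},S_\emptyset$ be the values of $\operatorname{sumdist}(\mathcal G,\mathcal G)$ in these four graphs. Then

$$S_{uv}-S_u-S_v+S_\emptyset=2(\Sigma_\eta+N^4).$$

For the discrete sum over ordered pairs of vertices, the right side is $2(\Sigma_\eta+2N^4)$. Thus eight computations determine $\Delta$. ∎

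## 7 Conclusion

The diameter and the mean distance of every continuous planar graph can be computed in $\tilde O(n^{5/3})$ time. We do not know whether this exponent is optimal. The natural target is $3/2$, which would match the discrete diameter algorithm [18] and the reduction of Theorem 2.

The obstacle in our method is the term $nr$, which comes from storing each edge with $O(k^2)$ choices of portals. Zheng and Prigan remove the analogous term using envelopes of pseudolines. We were unable to extend their approach to conditions involving four portals. Theorem 2 does not apply to the diameter, so a superlinear lower bound for it also remains open, as does subquadratic time for continuous graphs that exclude a fixed minor.
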